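# Non-positive curvature of the Poincaré half-space of a C\*-algebra from the triangle inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andruchow, Corach and Recht proved that the Poincaré half-space and the unit disk of a unital C\*-algebra are homogeneous Finsler spaces in which the distance between two geodesics is convex. They import convexity from the cone of positive elements, where it is proved by a Jacobi field estimate or by the Löwner–Heinz inequality. We give a short, self-contained proof of their theorem that needs neither. In any metric space with enough minimizing lines and point reflections, convexity follows from the triangle inequality. For the disk, both hypotheses are checked directly after one Cayley transform.

## 1. The theorem

Let $A$ be a unital C\*-algebra and $M=M_2(A)$. Write $a>0$ if $a$ is positive and invertible, and let $M^+=\{p\in M:p>0\}$. The disk and the half-space of $A$ are
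$$D=\{z\in A:\|z\|<1\},\qquad H=\{h\in A:\operatorname{Im}h>0\}.$$
The map $(a,X)\mapsto X+ia$ identifies the tangent bundle of the positive invertible cone of $A$ with $H$. Put
$$\rho_D=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad U=\frac1{\sqrt2}\begin{pmatrix}1&1\\ i&-i\end{pmatrix},\quad \rho_H=U\rho_DU^*=\begin{pmatrix}0&-i\\ i&0\end{pmatrix},\quad v_z=\binom1z .$$
Let $(\Omega,\rho)$ denote either $(D,\rho_D)$ or $(H,\rho_H)$. Since $v_z^*\rho_Dv_z=1-z^*z$ and $v_h^*\rho_Hv_h=2\operatorname{Im}h$, in both cases $\Omega=\{z:v_z^*\rho v_z>0\}$. Define
$$G=\{g\in M\text{ invertible}:g^*\rho g=\rho\},\qquad Q=\{\epsilon\in M:\epsilon^2=1,\ \rho\epsilon>0\},$$
$$K=\{x\in A^2:x^*\rho x=1,\ x_1\text{ invertible}\},$$
$$\Phi(z)=2v_z(v_z^*\rho v_z)^{-1}v_z^*\rho-1,\qquad \Psi(z)=\rho\,\Phi(z).$$
Subscripts $D$ and $H$ indicate the model when needed.

The cone $M^+$ carries the Finsler norm $\|Y\|_p=\|p^{-1/2}Yp^{-1/2}\|$ and a linear connection with geodesic equation $\ddot p=\dot p\,p^{-1}\dot p$. By part (a) below, $\Psi$ embeds $\Omega$ in $M^+$. As in [1], we use it to transfer the geometry:

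- A curve $\gamma$ in $\Omega$ has the length of $\Psi\circ\gamma$, and it is a *geodesic* if $\Psi\circ\gamma$ is one.
- The distance $d(z,w)$ is the infimum of the lengths of all piecewise $C^1$ curves in $M^+$ from $\Psi(z)$ to $\Psi(w)$.

**Theorem** (Andruchow–Corach–Recht [1]).

**(a)** *$Q$ is a complemented submanifold of $M$, and $\Phi:\Omega\to Q$ is a $C^\infty$ diffeomorphism. The formula $g\cdot z=(g_{21}+g_{22}z)(g_{11}+g_{12}z)^{-1}$ defines a transitive action of $G$ on $\Omega$, and $\Phi(g\cdot z)=g\Phi(z)g^{-1}$.*

**(b)** *$K$ is a submanifold of $A^2$ on which $G$ acts transitively. The maps $\varphi(x)=x_2x_1^{-1}$ and $\Phi(\varphi(x))=2xx^*\rho-1$ are equivariant submersions of $K$ onto $\Omega$ and $Q$.*

**(c)** *The map $\Gamma(h)=(1+ih)(1-ih)^{-1}$ is an isometric diffeomorphism $H\to D$. It preserves geodesics, and $\Gamma(g\cdot h)=(U^*gU)\cdot\Gamma(h)$.*

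**(d)** *The function $d$ is a $G$-invariant metric. For $z,w\in\Omega$ there is exactly one geodesic $\gamma:\mathbb R\to\Omega$ with $\gamma(0)=z$ and $\gamma(1)=w$. The length of every geodesic segment is the distance between its endpoints, so $(\Omega,d)$ is a length space. Moreover,*
$$d(z,w)=\big\|\log\big(\Psi(z)^{-1/2}\Psi(w)\Psi(z)^{-1/2}\big)\big\|,\qquad d_D(0,z)=\log\frac{1+\|z\|}{1-\|z\|}.$$

**(e)** *(Non-positive curvature.) For any two geodesics $\gamma,\delta$, the function $t\mapsto d(\gamma(t),\delta(t))$ is convex. In particular, if $\gamma(0)=\delta(0)$, then $d(\gamma(t),\delta(t))\le t\,d(\gamma(1),\delta(1))$ for $0\le t\le1$.*

The main conclusion of [1] is its Corollary 8.6, which is contained in (c)–(e). The statement above also includes the identification theorem on which it rests [1, Theorem 7.3].

## 2. Earlier proofs and what is new

**The identification.** In [1], the action on $K$ is built from polar decomposition in $G$ and an induction using $n$-th roots. The map $\Phi$ is then shown to be a diffeomorphism by computations with matrix entries. An earlier version of the disk model is due to Andruchow, Corach and Stojanoff [3].

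**The geometry.** For the metric statements, [1] quotes three theorems:

- geodesics of $M^+$ are minimal (Corach–Porta–Recht [5]);
- $\rho Q$ is totally geodesic in $M^+$ (Porta–Recht [13]);
- the distance between geodesics of $M^+$ is convex (Corach–Porta–Recht [6], using Jacobi fields).

The simplest earlier route to convexity that I know uses the Löwner–Heinz inequality, following Andruchow, Corach and Stojanoff [2] and Lawson and Lim [7, 8]. One first proves that the square root is operator monotone. With the distance formula, this gives
$$d(a^{1/2},b^{1/2})\le\tfrac12\,d(a,b).\tag{$*$}$$
Invariance then handles geodesics with a common origin, and an auxiliary geodesic handles a general pair. In the axiomatic treatment [7], $(*)$ is a hypothesis. For operator balls there is also an argument of Shafrir, presented in the appendix of [10].

**What is new** is the proof, which makes two simplifications.

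1. *The operator inequality is removed.* The Lemma in Section 3 derives convexity, for an arbitrary pair of geodesics at once, from minimality and point reflections. It uses only the triangle inequality and needs no formula for the distance. In particular, $(*)$ becomes a consequence.
2. *The identification reduces to one identity.* The map $\Psi$ is a Cayley transform. This gives positivity, bijectivity and smoothness together, and the Möbius action follows from it.

Beyond elementary calculus, we use only the functional calculus and the fact that the unitary group of $A$ is a submanifold. No result from the papers above is assumed.

**Borrowed ideas.** Ostrovskii, Shulman and Turowska [11, §2] use one reflection to prove the midpoint inequality for the distance to a *fixed point*. The Lemma uses two reflections to treat two moving points. The bound (1) below is recorded by Bochi and Navas [4, §2.4.4] as a *consequence* of non-positive curvature. We reverse that implication, using the standard fact that an isometry moves each point by at least its asymptotic drift. Identity (2) is implicit in [1, Example 8.8], where it serves only to compute $d(0,z)$. The length estimate in Step 5 is the usual order argument for Thompson's metric; compare Nussbaum [9].

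## 3. Reflections force convexity

**Lemma.** *Let $(S,d)$ be a metric space with a family of maps $\mathbb R\to S$, called lines. Assume:*

- **(L)** *Any two points are $\gamma(0)$ and $\gamma(1)$ for some line $\gamma$. Every line satisfies $d(\gamma(s),\gamma(t))=|s-t|\,d(\gamma(0),\gamma(1))$.*
- **(R)** *There are isometric involutions $\sigma_p$ of $S$, one for each $p\in S$, such that $\sigma_{\gamma(t)}\gamma(s)=\gamma(2t-s)$ for every line $\gamma$ and all $s,t$.*

*Then $f(t)=d(\gamma(t),\delta(t))$ is convex for any two lines $\gamma,\delta$.*

*Proof.* Let $p,q,x\in S$ and $T=\sigma_q\sigma_p$. Take a line $\lambda$ with $\lambda(0)=p$ and $\lambda(1)=q$. By (R), $T\lambda(s)=\lambda(s+2)$. Apply (L), and the triangle inequality along $p,x,Tx,\dots,T^nx,T^np$:
$$2n\,d(p,q)=d(p,T^np)\le 2d(p,x)+n\,d(x,Tx).$$
Dividing by $n$ and letting $n\to\infty$ gives
$$2d(p,q)\le d(x,Tx).\tag{1}$$
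Now take $p=\gamma(t)$, $q=\delta(t)$, $x=\gamma(t+r)$ and $y=\delta(t+r)$. Then
$$2f(t)\le d(x,y)+d(y,Tx)=d(x,y)+d(\sigma_qy,\sigma_px)=f(t+r)+f(t-r).$$
By (L), $f$ is continuous, so it is convex. ∎

## 4. Proof of the theorem

### Step 1. The disk

Let $\rho=\rho_D$. The selfadjoint elements of $M$ that anticommute with $\rho$ form a complemented real subspace $\mathfrak p$. Its elements are the matrices
$$\hat z=\begin{pmatrix}0&z^*\\ z&0\end{pmatrix},\qquad z\in A,$$
and $\|\hat z\|=\|z\|$. Put $P=\rho Q=\{p>0:\rho p\rho=p^{-1}\}$. Then $P\subset G$, and taking logarithms shows that $\exp:\mathfrak p\to P$ is a bijection.

The function $C(r)=(1-r)(1+r)^{-1}$ is its own inverse and interchanges $(-1,1)$ with $(0,\infty)$. It therefore defines a diffeomorphism from $\{X=X^*:\|X\|<1\}$ onto $M^+$. Since $\rho C(X)\rho=C(\rho X\rho)$ and $C(X)^{-1}=C(-X)$, we have $C(X)\in P$ exactly when $X\in\mathfrak p$. So $P$ is a complemented submanifold, and $z\mapsto C(\hat z)$ is a diffeomorphism $D\to P$.

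The columns of $1+\hat z$ are $v_z$ and $v'=\binom{z^*}{1}$, and $v_z^*\rho v'=0$. Thus $\Phi(z)v_z=v_z$ and $\Phi(z)v'=-v'$. In matrix form, $\Phi(z)(1+\hat z)=(1+\hat z)\rho=\rho(1-\hat z)$. Hence
$$\Psi(z)=(1-\hat z)(1+\hat z)^{-1}=C(\hat z),\tag{2}$$
and $\Phi=\rho\Psi$ is a diffeomorphism $D\to Q$.

### Step 2. The half-space

If $z\in D$, then $1+z$ is invertible. If $h\in H$, then $1-ih$ is invertible: for $b=1+\operatorname{Im}h>0$, the element $b^{-1/2}(1-ih)b^{-1/2}$ has the form $1-ic$ with $c=c^*$. Setting $\Lambda(z)=i(1-z)(1+z)^{-1}$, we have
$$U^*v_h=v_{\Gamma(h)}\,\frac{1-ih}{\sqrt2},\qquad Uv_z=v_{\Lambda(z)}\,\frac{1+z}{\sqrt2}.$$
Multiplying a column $x$ on the right by an invertible element changes neither the condition $x^*\rho x>0$ nor the matrix $x(x^*\rho x)^{-1}x^*\rho$. Also, $v_zA$ determines $z$. As $\rho_H=U\rho_DU^*$, it follows that $\Gamma:H\to D$ and $\Lambda:D\to H$ are mutually inverse smooth maps, and that
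$$\Phi_H(h)=U\Phi_D(\Gamma(h))U^*,\qquad \Psi_H(h)=U\Psi_D(\Gamma(h))U^*.\tag{3}$$
Conjugation by $U$ carries $Q_D$ to $Q_H$ and $G_D$ to $G_H$. It also preserves lengths and geodesics in $M^+$. So $\Phi_H:H\to Q_H$ is a diffeomorphism, and $\Gamma$ preserves lengths, distances and geodesics.

### Step 3. The action

In either model, $g\in G$ satisfies $\rho\,g\epsilon g^{-1}=(g^{-1})^*\rho\epsilon\,g^{-1}$. Hence $G$ acts on $Q$ by conjugation. *Define* the action on $\Omega$ by $\Phi(g\cdot z)=g\Phi(z)g^{-1}$, or equivalently
$$\Psi(g\cdot z)=(g^{-1})^*\Psi(z)g^{-1}.\tag{4}$$
By (3), $\Gamma(g\cdot h)=(U^*gU)\cdot\Gamma(h)$. In the disk $\Psi(0)=1$, so
$$\Psi(e^X\cdot0)=e^{-2X}\qquad(X\in\mathfrak p).\tag{5}$$
Since $P=\exp\mathfrak p$, the action is transitive on $D$, and hence on $H$.

The columns fixed by $\Phi(z)$ are exactly those in $v_zA$. Therefore, for some $a,b\in A$,
$$gv_z=v_{g\cdot z}\,a,\qquad g^{-1}v_{g\cdot z}=v_z\,b.\tag{6}$$
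Substituting each equation in the other and comparing first coordinates gives $ab=ba=1$. The first equation now says that $a=g_{11}+g_{12}z$ and $g\cdot z=(g_{21}+g_{22}z)a^{-1}$. This proves (a) and (c).

For (b), consider the map
$$(z,u)\mapsto x=v_z(v_z^*\rho v_z)^{-1/2}u\qquad(z\in\Omega,\ u\in A\text{ invertible}).$$
It is a diffeomorphism onto the open set $\{x:x^*\rho x>0,\ x_1\text{ invertible}\}$, with inverse $z=x_2x_1^{-1}$, $u=(v_z^*\rho v_z)^{1/2}x_1$. In these coordinates $x^*\rho x=u^*u$. So $K$ is the product of $\Omega$ with the unitary group of $A$, the map $\varphi$ is the first projection, and $2xx^*\rho-1=\Phi(z)$ on $K$.

If $x=v_zx_1\in K$, then (6) gives $gx=v_{g\cdot z}\,ax_1$. Thus $gx\in K$ and $\varphi(gx)=g\cdot\varphi(x)$. Finally, the matrices $\operatorname{diag}(u,u)\in G$, with $u$ unitary, act transitively on the fibre over $0\in D$ or $i\in H$. This proves (b).

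By (c), it suffices to prove (d) and (e) in the disk.

### Step 4. Geodesics

The norm $\|Y\|_p$ is the least $c\ge0$ with $-cp\le Y\le cp$. So for invertible $k$, the congruence $p\mapsto k^*pk$ preserves lengths. It also preserves the geodesic equation. By (4), $G$ preserves lengths, distances and geodesics.

The geodesic equation says that $p^{-1}\dot p$ is constant. Its solutions with $p(0)=1$ are therefore the curves $e^{tY}$, $Y=Y^*$. Such a curve has constant speed $\|Y\|$, and it lies in $P$ exactly when $Y\in\mathfrak p$. By (5), the geodesics of $D$ starting at $g\cdot0$ are precisely
$$\gamma(t)=ge^{tX}\cdot0,\qquad X\in\mathfrak p,\tag{7}$$
and this curve has speed $2\|X\|$. The condition $\gamma(1)=w$ reads $e^{-2X}=\Psi(g^{-1}\cdot w)$, which has exactly one solution $X\in\mathfrak p$.

### Step 5. Minimality

Let $Y\in\mathfrak p$, and let $p:[0,1]\to M^+$ be a piecewise $C^1$ curve from $1$ to $e^Y$. Let $\ell(t)$ be its length up to time $t$. Then $\dot p\le\dot\ell\,p$, so
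$$\frac{d}{dt}\big(e^{-\ell}p\big)=e^{-\ell}(\dot p-\dot\ell\,p)\le0 .$$
Integrating gives $e^Y\le e^{\ell(1)}1$. Hence the spectrum of $Y$ is bounded above by $\ell(1)$. This spectrum is symmetric about $0$, because $\rho Y\rho=-Y$. So $\ell(1)\ge\|Y\|$, and the curve $e^{tY}$ attains equality.

We have shown that $d(0,w)=\|\log\Psi(w)\|$. By invariance, the geodesic (7) satisfies
$$d(\gamma(s),\gamma(t))=d(0,e^{(t-s)X}\cdot0)=2|t-s|\,\|X\|.\tag{8}$$
Thus geodesic segments are minimal, and $d$ separates points. As an infimum of lengths, $d$ is symmetric and satisfies the triangle inequality.

The element $\Psi(z)^{1/2}\in P\subset G$ moves $z$ to $0$, so (4) gives the first formula in (d). The second follows from (2), since $|\log C(r)|=\log\frac{1+|r|}{1-|r|}$. This proves (d).

### Step 6. Convexity

Take the geodesics as lines. Condition (L) holds by Step 4 and (8).

We have $\Phi(0)=\rho\in G$ and $\rho\cdot0=0$. Hence $\Phi(k\cdot0)=k\rho k^{-1}$ is an involution in $G$ for every $k\in G$. So $\sigma_z(w)=\Phi(z)\cdot w$ is an isometric involution of $D$. For the geodesic (7),
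$$\sigma_{\gamma(t)}\gamma(s)=ge^{tX}\rho\,e^{(s-t)X}\cdot0=ge^{(2t-s)X}\rho\cdot0=\gamma(2t-s).$$
This is (R), and the Lemma gives (e). ∎

## 5. Remarks

**The positive cone.** The same argument proves the convexity theorem of [6] for the positive invertible cone of any unital C\*-algebra. As in Step 4, the geodesics are the curves $k^*e^{tY}k$, and they join any two points. Step 5, applied with both bounds $-\dot\ell\,p\le\dot p\le\dot\ell\,p$, gives (L). Inversion preserves lengths, since $\|p^{-1}Yp^{-1}\|_{p^{-1}}=\|Y\|_p$. So $\sigma_p(q)=pq^{-1}p$ is an isometric involution, and (R) follows by multiplying out.

**The Lemma in operator terms.** By Step 5, the distance in the disk is $d(g\cdot0,k\cdot0)=2\log\|g^{-1}k\|$. The distance between two geodesics is therefore $2\log\|F(t)\|$, where $F(t)=e^{-tX}g^{-1}ke^{tY}$. The product $F(t-r)^*F(t+r)$ is similar to $F(t)^*F(t)$. Comparing its spectral radius with its norm gives
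$$\|F(t)\|^2\le\|F(t-r)\|\,\|F(t+r)\|,$$
which yields (e) again. This is the device in Pedersen's proof of the Löwner–Heinz inequality [12]. Inequality (1) is its purely metric counterpart.

## References

1. E. Andruchow, G. Corach, L. Recht, *Poincaré half-space of a C\*-algebra*, arXiv:1711.08802.
2. E. Andruchow, G. Corach, D. Stojanoff, *Geometrical significance of the Löwner–Heinz inequality*, Proc. Amer. Math. Soc. 128 (2000), 1031–1037.
3. E. Andruchow, G. Corach, D. Stojanoff, *Projective spaces of a C\*-algebra*, arXiv:math/9911142.
4. J. Bochi, A. Navas, *A geometric path from zero Lyapunov exponents to rotation cocycles*, arXiv:1112.0397.
5. G. Corach, H. Porta, L. Recht, *The geometry of the space of selfadjoint invertible elements in a C\*-algebra*, Integral Equations Operator Theory 16 (1993), 333–359.
6. G. Corach, H. Porta, L. Recht, *Convexity of the geodesic distance on spaces of positive operators*, Illinois J. Math. 38 (1994), 87–94.
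7. J. Lawson, Y. Lim, *Symmetric spaces with convex metrics*, Forum Math. 19 (2007), doi:10.1515/FORUM.2007.023.
8. J. Lawson, Y. Lim, *Metric convexity of symmetric cones*, Osaka J. Math. 44 (2007), 795–816.
9. R. D. Nussbaum, *Finsler structures for the part metric and Hilbert's projective metric and applications to ordinary differential equations*, Differential Integral Equations 7 (1994), 1649–1707.
10. M. I. Ostrovskii, V. S. Shulman, L. Turowska, *Unitarizable representations and fixed points of groups of biholomorphic transformations of operator balls*, arXiv:0811.1759.
11. M. I. Ostrovskii, V. S. Shulman, L. Turowska, *Fixed points of holomorphic transformations of operator balls*, arXiv:0902.1784.
12. G. K. Pedersen, *Some operator monotone functions*, Proc. Amer. Math. Soc. 36 (1972), 309–310.
13. H. Porta, L. Recht, *Geometric embeddings of operator spaces*, Illinois J. Math. 40 (1996), 151–161.
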